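\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\osc}{osc}
\newcommand{\ATT}{\mathrm{ATT}}

\begin{document}

\title{\textbf{\Large Quantile Treatment Effects with Two Time Periods under Selection on Fixed Effects and on Past and Current Outcomes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper shows that two periods of panel data identify the Quantile Treatment Effect on the Treated when selection depends at the same time on a fixed effect, the lagged outcome and the current untreated outcome. Neither parallel trends nor an instrument is used. The assumptions are that (i) untreated outcomes are exchangeable given the fixed effect, up to an unknown monotone time effect, and (ii) the probability of remaining untreated is a product of three unknown functions, one for each source of selection. The time effect is recovered as the axis of symmetry of the odds ratios in the control group. We derive the sharp identified set and all testable implications, give a necessary and sufficient condition for point identification under a boundary condition, and describe the exceptional distributions, which include the Gaussian. We then find the minimax rate for the quantile effect and construct a root-$n$ asymptotically normal estimator of the average effect.
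\end{abstract}

\section{Introduction}

People enter programs for different reasons. Some have permanently low earnings, some have just had a bad year, and some see a bad year coming. With two periods of data, each reason has its own method. Difference in Differences (DID) and Changes in Changes (CIC) handle selection on fixed effects. Conditioning on the lagged outcome handles selection on the past. Using the lagged outcome as an instrument handles selection on the current untreated outcome (D'Haultf{\oe}uille, 2010; Tchetgen Tchetgen, 2014). Each method is in general biased under the other two mechanisms. The difficulty goes back to Ashenfelter (1978) and Ashenfelter and Card (1985). The usual response is to collect more periods, or to report several estimates and hope that they bracket the truth (Angrist and Pischke, 2009; Ding and Li, 2019).

Distributional methods share this weakness. Callaway, Li and Oka (2018) identify the Quantile Treatment Effect on the Treated (QTT) from two periods. They assume that the treated and control groups have the same distribution of the change in untreated outcomes, and the same copula between the change and the initial level. Selection on a transitory shock typically violates the first assumption.

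The present paper shows that two periods can suffice when all three mechanisms operate and the researcher does not know their strengths. We restrict dependence across periods and do not equate any distribution across groups. Untreated outcomes are assumed to be exchangeable, given a fixed effect of arbitrary dimension, once an unknown increasing time effect $T$ is removed. The probability of remaining untreated is a product of unknown functions of the fixed effect, the lagged outcome and the current untreated outcome.

The argument has two steps. First, if $T$ is known, the first-period distribution of the whole population gives its untreated second-period distribution, and subtracting the controls leaves the counterfactual for the treated. Second, $T$ can be found from the controls even though both of their marginal distributions are distorted. Selection on the two outcomes leaves their odds ratios unchanged, and selection on the fixed effect leaves them symmetric about the graph of $T$. We prove that this axis of symmetry is unique outside an explicit family. In the simplest case, $T$ is given by the CIC formula with cumulative log odds ratios in place of distribution functions.

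For outcomes with compact support and a control density of smoothness $\beta>2$, we show that the minimax rate for the whole QTT process is $(\log n/n)^{\beta/(2\beta+1)}$. This is the rate for a function of one variable, although identification works through a bivariate density. Under a rank condition, the Average Treatment Effect on the Treated (ATT) is estimable at rate $\sqrt n$ with a bounded influence function.

This paper belongs to the literature on distributional DID, which includes Athey and Imbens (2006), Bonhomme and Sauder (2011), Fan and Yu (2012), Callaway and Li (2019), Park and Tchetgen Tchetgen (2022) and Sun and Tchetgen Tchetgen (2025). Ghanem, Sant'Anna and W\"uthrich (2022) show how much parallel trends demands once units select on time-varying unobservables. Ishimaru (2026) identifies the ATT and QTT under selection on latent heterogeneity and the last pre-treatment outcome. His result uses at least three periods and excludes selection on post-treatment shocks. Zhang (2026) and Ban, Chen and K\'edagni (2026) also address selection on lagged outcomes. We know of no earlier two-period result that allows the three mechanisms together with a nonparametric time effect.

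Several ingredients are borrowed. Exchangeability is used in panel models by Altonji and Matzkin (2005). The invariance of odds ratios to marginal reweighting is classical; see Holland and Wang (1987) for densities. For a known time effect, our restriction on the controls is the quasi-symmetry of Caussinus (1965), which is equivalent to the cycle criterion of Kolmogorov (1936) and was linked to fixed effects models by Tjur (1982). The closest selection model is the additive attrition model of Hirano, Imbens, Ridder and Rubin (2001), which has no fixed effect and needs a refreshment sample to reveal the second-period distribution. Okubo (2026) uses such a sample to bound an unknown monotone map through a domination inequality resembling (\ref{eq:dom}) below. What is new here is that quasi-symmetry determines the unknown map, so that no such sample is needed.

Section 2 contains the identification results and Section 3 treats estimation and inference. Section 4 works through examples and Section 5 concludes. The Appendix contains the proofs.

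\section{Identification}

No one is treated in period 1, and $D\in\{0,1\}$ indicates treatment in period 2. We observe $D$, $Y_1=Y_1(0)$ and $Y_2=(1-D)Y_2(0)+DY_2(1)$. Let $p=\Pr(D=1)$ and $F_j(y)=\Pr\{Y_2(j)\le y\mid D=1\}$. The parameter of interest is
\[
\Delta^{QTT}(\tau):=F_1^{-1}(\tau)-F_0^{-1}(\tau),\qquad \tau\in(0,1).
\]
Only $F_0$ is unobserved. Everything in this section can be read conditionally on covariates, discrete or continuous, and then identifies the conditional QTT. We often write $Tx$ for $T(x)$.

\subsection{The Model}

\noindent\textbf{Assumption A1} (Sampling and support). The observations $(Y_{i1},Y_{i2},D_i)$, $i\le n$, are i.i.d.\ and $0<p<1$. The variables $Y_1$ and $Y_2(0)$ take values in open intervals $I_1$ and $I_2$. The measure $B\mapsto\Pr\{(Y_1,Y_2)\in B,\,D=0\}$ has a density $q$ that is continuous and strictly positive on $I_1\times I_2$.

\medskip
\noindent\textbf{Assumption A2} (Exchangeability). There are a fixed effect $\alpha$, with values in a standard Borel space, and an increasing bijection $T:I_1\to I_2$ such that $Y_1$ and $Z:=T^{-1}(Y_2(0))$ are exchangeable conditional on $\alpha$.

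\medskip
The leading case is $Y_s(0)=h_s(g(\alpha,\varepsilon_s))$, with $h_s$ continuous and strictly increasing, $g$ arbitrary and $T=h_2\circ h_1^{-1}$. Given $\alpha$, the shocks may be i.i.d.\ or follow a stationary reversible Markov chain. With a degenerate $\alpha$, A2 asks for a symmetric population copula, as in the elliptical and Archimedean families. The assumption concerns the whole population and need not hold within either group.

\medskip
\noindent\textbf{Assumption A3} (Separable selection). For unknown measurable functions $s_0\ge0$ and $s_1,s_2>0$,
\[
\Pr\{D=0\mid \alpha,Y_1,Y_2(0)\}=s_0(\alpha)\,s_1(Y_1)\,s_2(Y_2(0)).
\]

Each of the three classical mechanisms is a special case, with no functional form imposed. The product arises when a unit can enter through any of three independent channels, or when the hazard of entry is a sum of three terms. Some values of $\alpha$ may be treated with certainty. Nothing is assumed about $Y_2(1)$.

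Under A2, $Y_2(0)$ and $T(Y_1)$ have the same population distribution. Hence
\begin{equation}\label{eq:cf}
F_0(y)=\frac{\Pr\{T(Y_1)\le y\}-\Pr\{Y_2\le y,\,D=0\}}{p}.
\end{equation}
The distribution function of $Y_1$ is strictly increasing on $I_1$, so identifying $F_0$ is equivalent to identifying $T$.

\subsection{Identification Results}

Call an increasing bijection $S:I_1\to I_2$ \emph{compatible} if the observed distribution can be generated by a model that satisfies A1--A3 with time effect $S$. Write $q_S(x,z):=q(x,Sz)S'(z)$.

\begin{theorem}\label{thm:sharp}
Suppose that the observed distribution satisfies A1. An increasing bijection $S$ is compatible if and only if
\begin{enumerate}
\item[(i)] $S$ and $S^{-1}$ are locally absolutely continuous;
\item[(ii)] for all $x,x',x''\in I_1$,
\begin{equation}\label{eq:cycle}
q(x,Sx')\,q(x',Sx'')\,q(x'',Sx)=q(x',Sx)\,q(x'',Sx')\,q(x,Sx'');
\end{equation}
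\item[(iii)] for all Borel sets $B\subset I_1$,
\begin{equation}\label{eq:dom}
\int_B\int_{I_1}\big(q_S(z,x)-q_S(x,z)\big)_+\,dz\,dx\le\Pr\{Y_1\in B,\,D=1\}.
\end{equation}
\end{enumerate}
\end{theorem}

The sharp identified set for $F_0$ is the image of these maps under (\ref{eq:cf}), and the model is refuted exactly when there are none. Equation (\ref{eq:cycle}) restricts a bivariate function using one unknown univariate function, so the model is testable without earlier periods. If A3 is dropped, (i) and (iii) remain sufficient and in general allow many maps.

We now ask when (\ref{eq:cycle}) has a single solution. Let $\ell:=\log q$ and define the log odds ratios
\[
L(x,x';y,y'):=\ell(x,y)+\ell(x',y')-\ell(x,y')-\ell(x',y).
\]
Two further conditions are used. Both concern observables only.

\medskip
\noindent\textbf{Assumption A4} (Boundary behavior). For some continuous functions $\ell_1$ and $\ell_2$, the function $\ell(x,y)-\ell_1(x)-\ell_2(y)$ has a finite continuous extension to the closure of $I_1\times I_2$ in $[-\infty,\infty]^2$, less its lower-left and upper-right corners.

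\medskip
\noindent\textbf{Assumption A5} (Relevance). There is no open interval of values of $x$ on which the distribution of $Y_2$ given $Y_1=x$ and $D=0$ is constant.

\medskip
Assumption A4 holds if $q$ is continuous and positive on a compact rectangle. It also allows unbounded outcomes and tail dependence, because two corners are exempt. The next theorem is the main result.

\begin{theorem}\label{thm:point}
Suppose that A1--A4 hold.
\begin{enumerate}
\item[(a)] If A5 holds, $T$ is the only increasing bijection that satisfies (\ref{eq:cycle}). Hence $F_0$ and $\Delta^{QTT}(\tau)$, for every $\tau\in(0,1)$, are point identified.
\item[(b)] If A5 fails and $\Pr\{D=1\mid\alpha,Y_1,Y_2(0)\}$ is bounded away from zero, then $F_0$ is not identified.
\end{enumerate}
\end{theorem}

The idea of the proof is geometric. A solution of (\ref{eq:cycle}) defines a reflection of $I_1\times I_2$ that preserves odds ratios. Two different reflections compose to a motion that preserves odds ratios and, when iterated, shrinks some rectangles to points. Those rectangles must then have log odds ratio zero, which contradicts relevance.

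Under a monotonicity condition the solution has a closed form.

\begin{corollary}\label{cor:closed}
Suppose that A1--A3 hold, $I_1=I_2=(0,1)$, and $q$ extends to a continuous positive function on $[0,1]^2$. Let $\Gamma_1(x):=L(0,x;0,1)$ and $\Gamma_2(y):=L(0,1;0,y)$. If $\Gamma_2$ is strictly monotone, then
\[
T=\Gamma_2^{-1}\circ\Gamma_1 .
\]
\end{corollary}

When $s_1$ and $s_2$ are constant, $T$ also equals the quantile--quantile map of the control group, and (\ref{eq:cf}) is the formula of Athey and Imbens (2006). In general the two maps differ. Equation (\ref{eq:ratio}) in the Appendix shows that $s_1/(s_2\circ T)$ is identified up to scale once $T$ is. So the hypothesis of selection on fixed effects alone is testable.

Without A4, identification can fail only for distributions of a special form.

\begin{theorem}\label{thm:except}
Suppose that A1--A3 hold.
\begin{enumerate}
\item[(a)] Let $S\ne T$ be an increasing bijection that satisfies (\ref{eq:cycle}), and let $J$ be a maximal interval on which $S\ne T$. There are an increasing bijection $m:J\to\mathbb R$ and continuous functions $u,v,\Lambda$, with $\Lambda$ of period one in its second argument, such that
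\begin{equation}\label{eq:rasch}
\ell(x,Tz)=u(x)+v(z)+\Lambda\big(m(x)+m(z),\,m(x)\big),\qquad x,z\in J.
\end{equation}
Conversely, if (\ref{eq:rasch}) holds with $J=I_1$, then (\ref{eq:cycle}) has infinitely many solutions.
\item[(b)] If $q(x',y)/q(x,y)$ is strictly increasing in $y$ whenever $x<x'$, any solution of (\ref{eq:cycle}) that agrees with $T$ at two points equals $T$.
\end{enumerate}
\end{theorem}

Apart from the periodic argument, (\ref{eq:rasch}) is the form that arises when $m(Y_1)+m(Z)$ is a sufficient statistic for the fixed effect. Gaussian shocks are an example. There, an exponential tilt is the same as a shift, so selection can imitate a time effect. Part (b) says that, under a monotone likelihood ratio, at most two real numbers are left undetermined.

\section{Estimation and Inference}

This section treats outcomes with a known compact support, normalized to the unit interval. Discrete covariates are handled cell by cell.

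\medskip
\noindent\textbf{Assumption A6} (Smoothness). $I_1=I_2=(0,1)$, and for constants $\beta>2$ and $M$: (a) $q$ extends to $[0,1]^2$ with $q\ge1/M$ and H\"older norm of order $\beta$ at most $M$; (b) $\Gamma_1'\ge1/M$ and $\Gamma_2'\ge1/M$; (c) $p\ge1/M$ and, given $D=1$, each of $Y_1$, $Y_2(0)$ and $Y_2(1)$ has a density on $(0,1)$ with values in $[1/M,M]$.

\medskip
Let $\mathcal P$ be the class of models that satisfy A1--A3 and A6. On this class $|\partial_1\partial_2\ell|\le K$ for a constant $K$ that depends only on $M$. By Corollary \ref{cor:closed}, there is also a constant $M_1$, depending only on $M$, such that $T$ belongs to
\[
\mathcal S:=\{\text{increasing bijections $S$ of }[0,1]:\ 1/M_1\le S'\le M_1,\ S'\text{ is $M_1$-Lipschitz}\}.
\]

\subsection{Estimation}

Let $N:=\lceil(n/\log n)^{1/(2\beta+1)}\rceil$ and $h:=1/N$, and divide $[0,1]$ into $N$ equal cells. Let $K_h$ be the kernel of the $L^2$ projection onto functions that are polynomials of degree less than $\beta$ on each cell. Set
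\[
\hat q(x,y):=\frac1n\sum_{i=1}^n(1-D_i)K_h(x,Y_{i1})K_h(y,Y_{i2}),\qquad
\hat\ell:=\log\max\{\hat q,\,1/(2M)\}.
\]
Plugging $\hat q$ into Corollary \ref{cor:closed} would inherit the error of a bivariate density estimator. We average out one argument instead. Let $\delta:=1/(8MK)$ and $w:=\delta^{-1}(1_{[1-\delta,1]}-1_{[0,\delta]})$, and define
\[
R(S,\ell)(x):=\int_0^1\big\{\ell(x,Sz)-\ell(z,Sx)\big\}w(z)\,dz .
\]
This function of $x$ is constant when $S=T$. Write $\osc$ for the supremum of a function minus its infimum. The estimator $\hat T$ minimizes $\osc R(S,\hat\ell)$ over a finite subset of $\mathcal S$ that is $1/n$-dense in the supremum norm $\|\cdot\|$. Then set
\[
\hat F_0(y):=\frac{\sum_i\big[1\{\hat T(Y_{i1})\le y\}-(1-D_i)1\{Y_{i2}\le y\}\big]}{\sum_iD_i}.
\]
Let $\hat F_1$ be the empirical distribution function of $Y_2$ among the treated. With $\hat F_j^{-1}(\tau):=\inf\{y\in[0,1]:\hat F_j(y)\ge\tau\}$, the estimator is $\hat\Delta^{QTT}:=\hat F_1^{-1}-\hat F_0^{-1}$.

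\subsection{Asymptotic Results}

\begin{theorem}\label{thm:rate}
Let $r_n:=(\log n/n)^{\beta/(2\beta+1)}$.
\begin{enumerate}
\item[(a)] There is a constant $C$, depending only on $\beta$ and $M$, such that for all large $n$,
\[
\sup_{\mathcal P}\Pr\Big\{\sup_{\tau\in(0,1)}\big|\hat\Delta^{QTT}(\tau)-\Delta^{QTT}(\tau)\big|>Cr_n\Big\}\le\frac2n .
\]
\item[(b)] If $M$ is large enough, there is $c>0$ such that, with the infimum taken over all estimators,
\[
\liminf_{n\to\infty}\ \inf_{\tilde\Delta}\ \sup_{\mathcal P}\Pr\Big\{\sup_{\tau\in(0,1)}\big|\tilde\Delta(\tau)-\Delta^{QTT}(\tau)\big|\ge cr_n\Big\}\ge\frac12 .
\]
\end{enumerate}
\end{theorem}

Thus $\hat\Delta^{QTT}\pm Cr_n$ is a uniformly valid confidence band whose width has the optimal order, although the constant is conservative. Part (b) shows that the root-$n$ rate of CIC cannot be kept in the larger selection model.

\subsection{Inference on the Average Effect}

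By A2, $\ATT=E[Y_2-T(Y_1)]/p$. Let $f$ be the population density of $Y_1$, and let $k(x,z):=(\partial_2\ell)(x,Tz)$.

\medskip
\noindent\textbf{Assumption A7} (Rank). (a) $f$ is H\"older of order $\beta$. (b) If $\xi$ is continuous on $[0,1]$ and $k(x,z)\xi(z)-k(z,x)\xi(x)$ has the form $e(x)-e(z)$, then $\xi=0$.

\medskip
Part (b) says that no perturbation of $T$ preserves (\ref{eq:cycle}) to first order. Section 4 shows that it is the typical case.

For a function $G$ on $[0,1]^2$, let $G^a(x,z):=\{G(x,z)-G(z,x)\}/2$ and $\bar G(x):=\int G^a(x,u)\,du$. The map $\Pi G(x,z):=G^a(x,z)-\bar G(x)+\bar G(z)$ is the orthogonal projection onto antisymmetric functions that integrate to zero in each argument. Define
\[
A\xi:=\Pi\big[k(x,z)\xi(z)\big],\qquad (\mathcal I\xi)(z):=\int k(x,z)\,(A\xi)(x,z)\,dx .
\]
Lemma \ref{lem:fredholm} shows that $\mathcal I$ is invertible. Set
\[
\Omega:=A\,\mathcal I^{-1}f,\qquad W(x,y):=\Omega(x,T^{-1}y)\,(T^{-1})'(y).
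\]

We use the cross-fitting scheme of Chernozhukov et al.\ (2018). Split the sample into halves. On one half compute $\hat\ell$, $\hat T$, the projection estimator $\hat f$ and $\hat k(x,z):=(\partial_2\hat\ell)(x,\hat Tz)$, with derivatives taken within cells. Obtain $\hat{\mathcal I}$, $\hat\Omega$ and $\hat W$ by substitution, with $\hat W=0$ if $\hat{\mathcal I}$ is singular. For $i$ in the other half let
\[
\hat\theta_i:=\hat T(Y_{i1})-(1-D_i)\big(\hat We^{-\hat\ell}\big)(Y_{i1},Y_{i2})-\iint\hat W\hat\ell .
\]
Repeat with the halves exchanged, and set $\widehat{\ATT}:=\sum_i(Y_{i2}-\hat\theta_i)/\sum_iD_i$.

\begin{theorem}\label{thm:att}
Suppose that A1--A3, A6 and A7 hold. Then $\sqrt n(\widehat{\ATT}-\ATT)$ converges in distribution to $N(0,E\psi^2)$, where
\[
\psi:=\frac1p\Big\{Y_2-T(Y_1)+(1-D)\frac{W(Y_1,Y_2)}{q(Y_1,Y_2)}-D\cdot\ATT\Big\}.
\]
The sample mean of $(Y_{i2}-\hat\theta_i-D_i\widehat{\ATT})^2/\bar D^2$, with $\bar D:=n^{-1}\sum_iD_i$, is consistent for $E\psi^2$.
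\end{theorem}

\section{Examples}

\paragraph{Example 1: Fixed effects with logistic or Student shocks.}
Let $Y_s(0)=h_s(\alpha+\varepsilon_s)$, where the $h_s$ are increasing diffeomorphisms and $\alpha$ is nondegenerate. The shocks are i.i.d.\ with density $g$ and independent of $\alpha$. Let $s_0,s_1,s_2$ take values in $(0,1)$, with $s_1$ and $s_2$ continuous. In the coordinates $h_s^{-1}$, the density $q$ equals, up to factors that depend on one argument,
\[
\sigma(x,z)=\int\frac{g(x-a)}{g(x)}\,\frac{g(z-a)}{g(z)}\,\nu(da),\qquad \nu(da):=s_0(a)\Pr(\alpha\in da).
\]
For the standard logistic density, $e^{-|x|}/4\le g(x)\le e^{-|x|}$. The integrand is therefore at most $16e^{|x|+|z|-|x-z|}$, which is locally bounded away from the two exempt corners. Also $g(x-a)/g(x)\to e^{\pm a}$ as $x\to\pm\infty$. Dominated convergence gives A4 for every distribution of $\alpha$. For Student shocks with $d$ degrees of freedom, the ratio tends to one and is at most a multiple of $(1+|a|)^{d+1}$. So A4 holds if $E|\alpha|^{2d+2}<\infty$.

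If A5 failed on an interval, then $\sigma(x,x)\sigma(x',x')=\sigma(x,x')^2$ there. Equality in the Cauchy--Schwarz inequality would make $g(x-a)/g(x-a')$ constant on that interval, for two support points $a\ne a'$ of $\nu$. By analyticity it would be constant on $\mathbb R$, which is impossible for a density. The QTT is therefore identified, without knowledge of $g$, $h_1$, $h_2$, $\nu$ or the selection functions.

Now let $h_s$ be the identity, $s_0$ and $s_2$ constant, and $s_1$ strictly increasing, with logistic shocks. This is Ashenfelter's dip. The untreated change has population mean zero, but $E[(\varepsilon_2-\varepsilon_1)s_1(\alpha+\varepsilon_1)]<0$. Its mean is thus negative for controls and positive for the treated. Parallel trends and its distributional version both fail.

\paragraph{Example 2: The Gaussian exception.}
Let $(Y_1,Y_2(0))$ be bivariate standard normal with correlation $\rho\in(0,1)$ and density $\phi$. Let the probability of remaining untreated be $\frac12\exp\{-Y_1^2-Y_2(0)^2\}$. Then $L$ is proportional to $(x'-x)(y'-y)$, and every increasing affine $S$ satisfies (\ref{eq:cycle}). The function $\log(q_S/\phi)$ is a quadratic polynomial whose coefficients are continuous in $S$, and it equals $-\log2-x^2-z^2$ at the identity. Hence $q_S\le\phi$ for affine $S$ near the identity. Since $\phi$ is symmetric, (\ref{eq:dom}) follows. Both the intercept and the slope of the time effect are unidentified, so Theorem \ref{thm:except}(b) cannot be improved. As in Reiers{\o}l (1950), normality is an unfavorable case.

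\paragraph{Example 3: The rank condition.}
Let $T$ be the identity and let $\ell(x,y)$ equal $\cos(x-y)$ plus smooth additive terms. The equation in A7(b) becomes
\[
\sin(x-z)\{\xi(x)+\xi(z)\}=e(x)-e(z).
\]
It implies that $e'=2\xi$ and that $e$ is smooth. Put $x=u+d$ and $z=u-d$, and expand in $d$. The terms in $d^3$ give $e'''=2e'$, and those in $d^5$ give $e^{(5)}-10e'''+4e'=0$. Together they give $e'=0$, so A7(b) holds.

For any model in $\mathcal P$, replace $\ell(x,Tz)$ by $(1-t)\ell(x,Tz)+t\cos(x-z)$, with $t\in[0,1]$. The operator $\mathcal I$ is polynomial in $t$ and invertible at $t=1$. As in Lemma \ref{lem:fredholm}, it is an invertible multiplication operator plus a compact operator for every $t$. By the analytic Fredholm theorem, A7(b) fails for at most finitely many $t$.

\section{Conclusion}

With two periods of panel data, a researcher need not choose among selection on fixed effects, on the past and on the current untreated outcome. Under exchangeability and separable selection, the odds ratios of the control group reveal the time effect, and with it the counterfactual distribution. The treated outcome in period 2 is never used for this purpose. The same results therefore correct a two-wave panel for nonignorable attrition without a refreshment sample.

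The model does not contain that of Callaway, Li and Oka (2018). It excludes changes in the shock distribution that no monotone map can undo. It also excludes general interactions between the sources of selection, and it does not deliver point identification in the Gaussian case. Data-driven bands for the QTT and the finite-sample behavior of the estimators remain to be studied.

\section*{References}
{\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Altonji, J. and R. Matzkin (2005). Cross section and panel data estimators for nonseparable models with endogenous regressors. \emph{Econometrica} 73.

Angrist, J. and J.-S. Pischke (2009). \emph{Mostly Harmless Econometrics}. Princeton University Press.

Ashenfelter, O. (1978). Estimating the effect of training programs on earnings. \emph{Review of Economics and Statistics} 60.

Ashenfelter, O. and D. Card (1985). Using the longitudinal structure of earnings to estimate the effect of training programs. \emph{Review of Economics and Statistics} 67.

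Athey, S. and G. Imbens (2006). Identification and inference in nonlinear difference-in-differences models. \emph{Econometrica} 74.

Ban, K., Z. Chen and D. K\'edagni (2026). Difference-in-differences models in the presence of time-varying mediators and lagged outcomes. arXiv:2608.18375.

Bonhomme, S. and U. Sauder (2011). Recovering distributions in difference-in-differences models. \emph{Review of Economics and Statistics} 93.

Callaway, B. and T. Li (2019). Quantile treatment effects in difference in differences models with panel data. \emph{Quantitative Economics} 10.

Callaway, B., T. Li and T. Oka (2018). Quantile treatment effects in difference in differences models under dependence restrictions and with only two time periods. \emph{Journal of Econometrics} 206.

Caussinus, H. (1965). Contribution \`a l'analyse statistique des tableaux de corr\'elation. \emph{Annales de la Facult\'e des Sciences de Toulouse} 29.

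Chernozhukov, V., D. Chetverikov, M. Demirer, E. Duflo, C. Hansen, W. Newey and J. Robins (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econometrics Journal} 21.

D'Haultf{\oe}uille, X. (2010). A new instrumental method for dealing with endogenous selection. \emph{Journal of Econometrics} 154.

Ding, P. and F. Li (2019). A bracketing relationship between difference-in-differences and lagged-dependent-variable adjustment. \emph{Political Analysis} 27.

Fan, Y. and Z. Yu (2012). Partial identification of distributional and quantile treatment effects in difference-in-differences models. \emph{Economics Letters} 115.

Ghanem, D., P. Sant'Anna and K. W\"uthrich (2022). Selection and parallel trends. arXiv:2203.09001.

Hirano, K., G. Imbens, G. Ridder and D. Rubin (2001). Combining panel data sets with attrition and refreshment samples. \emph{Econometrica} 69.

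Holland, P. and Y. Wang (1987). Dependence function for continuous bivariate densities. \emph{Communications in Statistics: Theory and Methods} 16.

Ishimaru, S. (2026). Estimating treatment effects in panel data without parallel trends. arXiv:2601.08281.

Kolmogorov, A. (1936). Zur Theorie der Markoffschen Ketten. \emph{Mathematische Annalen} 112.

Okubo, S. (2026). Identifying panel conditioning with refreshment samples: sharp bounds and design assumptions. arXiv:2610.01654.

Park, C. and E. Tchetgen Tchetgen (2022). A universal difference-in-differences approach for causal inference. arXiv:2212.13641.

Reiers{\o}l, O. (1950). Identifiability of a linear relation between variables which are subject to error. \emph{Econometrica} 18.

Sun, J. and E. Tchetgen Tchetgen (2025). On a debiased and semiparametric efficient changes-in-changes estimator. arXiv:2507.07228.

Tchetgen Tchetgen, E. (2014). The control outcome calibration approach for causal inference with unobserved confounding. \emph{American Journal of Epidemiology} 179.

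Tjur, T. (1982). A connection between Rasch's item analysis model and a multiplicative Poisson model. \emph{Scandinavian Journal of Statistics} 9.

Tsybakov, A. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

Zhang, W. (2026). Causal inference under dynamic selection and latent heterogeneity. arXiv:2609.17170.
\par}

\section*{Appendix}
\renewcommand{\thelemma}{A\arabic{lemma}}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

We write $G^\top(x,z):=G(z,x)$. The \emph{double difference} of $G$ is $G(x,z)+G(x',z')-G(x,z')-G(x',z)$. It vanishes identically if and only if $G$ is a sum of functions of one argument.

\begin{lemma}\label{lem:equiv}
For an increasing bijection $S$, the following are equivalent:
\begin{enumerate}
\item[(a)] equation (\ref{eq:cycle}) holds;
\item[(b)] $\ell(x,Sz)-\ell(z,Sx)=e(x)-e(z)$ for some continuous $e$;
\item[(c)] $L(x,x';Sz,Sz')=L(z,z';Sx,Sx')$ for all $x,x',z,z'$.
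\end{enumerate}
\end{lemma}

\begin{proof}
Let $E(x,z):=\ell(x,Sz)-\ell(z,Sx)$, which is antisymmetric, and fix $x_0$. Statement (a) says that $E(x,x')+E(x',x'')+E(x'',x)=0$. Taking $x''=x_0$ gives (b) with $e=E(\cdot,x_0)$, and (b) clearly gives (a). Statement (c) says that the double difference of $E$ vanishes. This follows from (b). Conversely, it gives $E(x,z)=E(x,x_0)+E(x_0,z)=e(x)-e(z)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sharp}}]
\emph{Necessity.} Suppose that A1--A3 hold with time effect $T$. Let $P$ be the law of $(Y_1,Z)$, and define
\[
Q(B):=\Pr\{(Y_1,Z)\in B,\,D=0\},\qquad \Sigma(B):=E\big[s_0(\alpha)1\{(Y_1,Z)\in B\}\big].
\]
By A2, $P$ and $\Sigma$ are symmetric. By A3, $Q(dx,dz)=s_1(x)s_2(Tz)\Sigma(dx,dz)$, so $Q$ and $\Sigma$ have the same null sets. Hence $Q(B\times I_1)=0$ if and only if $Q(I_1\times B)=0$. By A1, the first statement means that $B$ is Lebesgue null, and the second that $T(B)$ is. So $T$ and $T^{-1}$ are continuous, monotone and preserve null sets. The Banach--Zarecki theorem gives (i), and $0<T'<\infty$ almost everywhere.

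It follows that $Q$ has density $q_T$, and $\Sigma$ has density $q_T(x,z)/\{s_1(x)s_2(Tz)\}$. Symmetry of $\Sigma$ gives, for almost every $(x,z)$,
\begin{equation}\label{eq:ratio}
\frac{q(x,Tz)}{q(z,Tx)}=\frac{b(x)}{b(z)},\qquad b:=\frac{s_1\,T'}{s_2\circ T}.
\end{equation}
So (\ref{eq:cycle}) holds for almost every triple, and for all triples by continuity.

Finally, $P\ge Q$ and $P$ is symmetric, so $P\ge\max(q_T,q_T^\top)\,dx\,dz$. Thus $P-Q\ge(q_T^\top-q_T)_+\,dx\,dz$. Evaluating on $B\times I_1$ gives (iii).

\emph{Sufficiency.} Take a version of $S'$ that is everywhere positive and finite. By (iii), the right side of (\ref{eq:dom}) minus the left side is a nonnegative measure on $I_1$. Place this measure on the diagonal of $I_1\times I_1$ and add $\max(q_S,q_S^\top)\,dx\,dz$. The result $P$ is symmetric, and its first marginal is the observed law of $Y_1$.

Draw $(Y_1,Z)$ from $P$, and set $Y_2(0):=S(Z)$ and $\alpha:=(\min\{Y_1,Z\},\max\{Y_1,Z\})$. Since $\alpha$ is a symmetric function of the pair, A2 holds. Let $D=0$ with conditional probability $q_S/\max(q_S,q_S^\top)$ off the diagonal, and with probability zero on it. Then $(Y_1,Y_2(0))$ has density $q$ on $\{D=0\}$, and $Y_1$ has its observed law on $\{D=1\}$. Draw $Y_2(1)$ from the observed law of $Y_2$ given $Y_1$ and $D=1$. This reproduces the observed distribution.

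It remains to check A3. By (ii) and Lemma \ref{lem:equiv}(b), $q_S(x,z)/s_1(x)$ is symmetric for $s_1(x):=\exp\{e(x)\}/S'(x)$. The conditional probability of $D=0$ is therefore $s_1(Y_1)$ times a symmetric function of $(Y_1,Z)$, which is a function of $\alpha$. So A3 holds with $s_2=1$.
\end{proof}

Write $L_T(x,x';z,z'):=L(x,x';Tz,Tz')$.

\begin{lemma}\label{lem:motion}
Suppose that $T$ satisfies (\ref{eq:cycle}), and let $\varphi$ be an increasing bijection of $I_1$. Then $T\circ\varphi$ satisfies (\ref{eq:cycle}) if and only if, for all $x,x',z,z'$,
\begin{equation}\label{eq:motion}
L_T(x,x';z,z')=L_T(\varphi x,\varphi x';\varphi^{-1}z,\varphi^{-1}z').
\end{equation}
In that case (\ref{eq:motion}) also holds for every iterate $\varphi^j$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:equiv}(c), $T\circ\varphi$ satisfies (\ref{eq:cycle}) if and only if $L_T(x,x';\varphi z,\varphi z')=L_T(z,z';\varphi x,\varphi x')$. By the same lemma applied to $T$, the right side equals $L_T(\varphi x,\varphi x';z,z')$. Replace $z,z'$ by $\varphi^{-1}z,\varphi^{-1}z'$. The last claim follows by induction.
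\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:point}}]
(a) By Theorem \ref{thm:sharp}, $T$ satisfies (\ref{eq:cycle}). Suppose that $S\ne T$ does too. Let $\varphi:=T^{-1}\circ S$, and let $J$ be a connected component of the open set $\{x:\varphi x\ne x\}$. Then $\varphi$ maps $J$ onto $J$ and moves all its points in the same direction. Limits are taken in $[-\infty,\infty]$. For every $x\in J$, the sequence $\varphi^jx$ converges to the same endpoint $x_\infty$ of $J$, and $\varphi^{-j}x$ converges to the other endpoint.

For any $z\in I_1$, the sequence $\varphi^{-j}z$ is monotone and so has a limit $z_\infty$. We claim that $(x_\infty,Tz_\infty)$ is not one of the two corners removed in A4. If it were, $x_\infty=z_\infty$ would be an endpoint of $I_1$. For $z\in J$, however, $z_\infty$ is the other endpoint of $J$. For $z\notin J$, the sequence stays outside $J$, while $J$ contains all points of $I_1$ near $x_\infty$. This proves the claim.

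Let $\tilde\ell$ be the extension in A4. It has the same double differences as $\ell$. By continuity at $(x_\infty,Tz_\infty)$, for $x,x'\in J$ and $z\in I_1$,
\[
\tilde\ell(\varphi^jx,T\varphi^{-j}z)-\tilde\ell(\varphi^jx',T\varphi^{-j}z)\longrightarrow0 .
\]
Lemma \ref{lem:motion} now gives, for all $x,x'\in J$ and $z,z'\in I_1$,
\[
L_T(x,x';z,z')=\lim_{j\to\infty}L_T(\varphi^jx,\varphi^jx';\varphi^{-j}z,\varphi^{-j}z')=0 .
\]
So $q(x,\cdot)$ and $q(x',\cdot)$ are proportional for all $x,x'\in J$, contrary to A5. Hence $T$ is the only solution, and (\ref{eq:cf}) identifies $F_0$.

(b) Let A5 fail on $J$, and let $\eta\in(0,1)$ be a lower bound for the treatment probability. Then $L(z,z';y,y')=0$ for $z,z'\in J$ and all $y,y'$. By Lemma \ref{lem:equiv}(c), $L(x,x';y,y')=0$ for $y,y'\in T(J)$ and all $x,x'$. With $H(y):=\Pr\{Y_2\le y,D=0\}$, this means that $q(x,y)=g(x)H'(y)$ on $I_1\times T(J)$ for some density $g$. In particular, $H'$ is continuous and positive on $T(J)$.

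Choose an increasing diffeomorphism $\chi$ of $(0,1-p)$, other than the identity, such that $\chi'\le1/(1-\eta)$ and $\chi$ is the identity outside a compact subset of $H(T(J))$. Let $S:=H^{-1}\circ\chi\circ H\circ T$. Then $S\ne T$, and condition (i) of Theorem \ref{thm:sharp} holds. The ratio $q(x,Sz)/q(x,Tz)$ does not depend on $x$, so (ii) holds. The chain rule gives
\[
q_S(x,z)=\chi'(H(Tz))\,q_T(x,z)\le q_T(x,z)/(1-\eta).
\]
The true law $P$ of $(Y_1,Z)$ dominates $q_T\,dx\,dz/(1-\eta)$, and hence $q_S\,dx\,dz$. Since $P$ is symmetric, (iii) follows as in the necessity part of Theorem \ref{thm:sharp}. So $S$ is compatible, and it gives a different $F_0$ in (\ref{eq:cf}).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:closed}}]
Lemma \ref{lem:equiv}(c) extends to the closed square by continuity. Since $T0=0$ and $T1=1$, it gives $\Gamma_2(Tz)=L(0,1;T0,Tz)=L(0,z;T0,T1)=\Gamma_1(z)$.
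\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:except}}]
(a) The map $\varphi:=T^{-1}\circ S$ is an increasing bijection of $J$ without fixed points. Fix $x_0\in J$, and let $m$ map the interval between $x_0$ and $\varphi x_0$ increasingly onto $[0,1]$. Extend $m$ to $J$ by $m\circ\varphi=m\pm1$, where the sign is that of $\varphi x_0-x_0$.

Let $G(s,t):=\ell(m^{-1}s,Tm^{-1}t)$. By (\ref{eq:motion}), $G(s+1,t-1)-G(s,t)$ has zero double difference. It therefore equals $a_1(s)+a_2(t)$ for continuous $a_1,a_2$. There is a continuous $\tilde u$ with $\tilde u(s+1)-\tilde u(s)=a_1(s)$: set $\tilde u(s)=sa_1(0)$ on $[0,1]$ and extend recursively. Likewise there is a continuous $\tilde v$ with $\tilde v(t-1)-\tilde v(t)=a_2(t)$. Then $G(s,t)-\tilde u(s)-\tilde v(t)$ is invariant under $(s,t)\mapsto(s+1,t-1)$, which is (\ref{eq:rasch}).

Conversely, if (\ref{eq:rasch}) holds with $J=I_1$, then $\varphi:=m^{-1}(m+1)$ satisfies (\ref{eq:motion}). By Lemma \ref{lem:motion}, each $T\circ\varphi^j$ solves (\ref{eq:cycle}).

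(b) Let $S$ be a solution that agrees with $T$ at $x_0<x_1$. Applying Lemma \ref{lem:equiv}(c) first to $S$ and then to $T$,
\[
L(x_0,x_1;Tx_0,Sz)=L(x_0,z;Tx_0,Tx_1)=L(x_0,x_1;Tx_0,Tz).
\]
The map $y\mapsto L(x_0,x_1;Tx_0,y)$ is strictly increasing, so $Sz=Tz$.
\end{proof}

The next two lemmas are used for estimation. Until the end of the proof of Theorem \ref{thm:rate}, $C$ denotes constants that depend only on $\beta$ and $M$. Note that $r_n\asymp h^\beta$ and $(\log n/n)^{1/2}\asymp h^{\beta+1/2}$.

\begin{lemma}\label{lem:stable}
For every model in $\mathcal P$ and every $S\in\mathcal S$, $\|S-T\|\le C\osc R(S,\ell)$.
\end{lemma}

\begin{proof}
Let $r:=\osc R(S,\ell)$, and let $d$ be the supremum of $|S-T|$ on the support of $w$. Define
\[
B(y):=\int\ell(z,y)w(z)\,dz,\qquad V(x):=\int\{\ell(x,Sz)-\ell(x,Tz)\}w(z)\,dz .
\]
Then $|B'-\Gamma_2'|\le K\delta$, so $B'\ge1/(2M)$. Also $|V'|\le2Kd$.

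By Lemma \ref{lem:equiv}(b) and $\int w=0$, the function $R(T,\ell)$ is constant. Hence
\[
B(Sx)-B(Tx)=V(x)-R(S,\ell)(x)+\text{constant}.
\]
The left side vanishes at $x=0$ and at $x=1$. Comparing $x$ with the nearer endpoint gives
\[
|Sx-Tx|\le2M\big\{r+2Kd\min(x,1-x)\big\}.
\]
On the support of $w$ we have $\min(x,1-x)\le\delta=1/(8MK)$. So $d\le2Mr+d/2$, that is, $d\le4Mr$. Substituting back gives $\|S-T\|\le2M(1+4MK)r$.
\end{proof}

\begin{lemma}\label{lem:dens}
For large $n$, uniformly over $\mathcal P$, the following hold with probability at least $1-1/n$:
\[
\|\hat q-q\|\le Ch^{\beta-1/2},\qquad\|\partial_2(\hat q-q)\|\le Ch^{\beta-3/2},\qquad
\sup_{S\in\mathcal S}\|R(S,\hat\ell)-R(S,\ell)\|\le Ch^\beta .
\]
\end{lemma}

\begin{proof}
The projection acts cell by cell, reproduces polynomials and is bounded in the supremum norm. Taylor's theorem gives $\|E\hat q-q\|\le Ch^\beta$ and $\|\partial_2(E\hat q-q)\|\le Ch^{\beta-1}$.

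Let $\{b_j\}$ be the orthonormal basis of rescaled Legendre polynomials. Each $b_j$ is supported on one cell, with $|b_j|\le Ch^{-1/2}$ and $|b_j'|\le Ch^{-3/2}$. Consider the $O(h^{-2})$ variables
\[
(1-D)b_j(Y_1)b_l(Y_2),\qquad(1-D)b_j(Y_1)1\{Y_2\le lh\},\qquad(1-D)1\{Y_1\le lh\}b_j(Y_2).
\]
Each has variance at most $M$ and is bounded by $C/h$, and $\log n/(nh^2)\to0$. By Bernstein's inequality and a union bound, with probability at least $1-1/n$ all their sample means are within $Ch^{\beta+1/2}$ of their expectations. The first two claims follow on this event.

Next, $\int_0^{lh}K_h(y,u)\,dy=1\{u\le lh\}$ for almost every $u$, and an incomplete cell has length at most $h$. Therefore
\[
\sup_{x,v}\Big|\int_0^v(\hat q-q)(x,y)\,dy\Big|\le Ch^\beta,
\]
and the same holds with the arguments exchanged. Integration by parts extends these bounds to integrals against any weight whose supremum and total variation are at most $C$.

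For large $n$ the truncation in $\hat\ell$ is inactive, and $\hat\ell-\ell=(\hat q-q)/q+O(h^{2\beta-1})$ uniformly. Up to this remainder, $R(S,\hat\ell)(x)-R(S,\ell)(x)$ equals
\[
\int(\hat q-q)(x,y)\frac{w(S^{-1}y)(S^{-1})'(y)}{q(x,y)}\,dy-\int(\hat q-q)(z,Sx)\frac{w(z)}{q(z,Sx)}\,dz .
\]
Both weights have supremum and total variation at most $C$, uniformly in $x$ and $S\in\mathcal S$. This proves the third claim.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:rate}}]
(a) Work on the event of Lemma \ref{lem:dens}. Let $S_n$ be a point of the finite subset with $\|S_n-T\|\le1/n$. Then $\osc R(S_n,\ell)\le C/n$, and the definition of $\hat T$ gives
\[
\osc R(\hat T,\ell)\le\osc R(S_n,\ell)+Ch^\beta\le Ch^\beta .
\]
By Lemma \ref{lem:stable}, $\|\hat T-T\|\le Ch^\beta$. The same bound holds for the inverses, since $T'\ge1/M_1$.

By the Dvoretzky--Kiefer--Wolfowitz inequality, with probability at least $1-1/n$ the empirical versions of $\Pr\{Y_1\le y\}$, $\Pr\{Y_2\le y,D=d\}$ and $p$ are uniformly within $C(\log n/n)^{1/2}$ of their targets. The density of $Y_1$ is bounded and $p\ge1/M$. So (\ref{eq:cf}) gives $\|\hat F_j-F_j\|\le Cr_n$ for $j=0,1$. The density of $F_j$ is at least $1/M$ on $(0,1)$. Hence $|\hat F_j^{-1}(\tau)-F_j^{-1}(\tau)|\le M\|\hat F_j-F_j\|$ for every $\tau$, whether or not $\hat F_j$ is monotone.

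(b) Let $\pi(x,z)$ be the density on $[0,1]^2$ proportional to $e^{xz}$. Let $\pi_1$ be its marginal density, with distribution function $\Phi$. Take a smooth function $\zeta$ with compact support in $(0,1)$ and $\zeta(1/2)=1$. For a small $\eta>0$, set $\varphi_0(y):=y$ and
\[
\varphi_j(y):=y+\eta h^\beta\zeta(y/h-j+1),\qquad j=1,\dots,N.
\]
In model $j$, the fixed effect is degenerate, $(Y_1,Z)$ has density $\pi$, and $Y_2(0)=\varphi_j^{-1}(Z)$. The probability of remaining untreated is $1/\{2\varphi_j'(Y_2(0))\}$. The outcome $Y_2(1)$ is uniform and independent of the rest.

For large $n$, A1--A3 hold, and $q_j(x,y)=\pi(x,\varphi_jy)/2$. These densities have bounded H\"older norms, with $\Gamma_1(x)=x$ and $\Gamma_2=\varphi_j$. Since $\varphi_j'\to1$ uniformly, the densities in A6(c) converge uniformly to $\pi_1$ or equal one, and $p\to1/2$. So all the models lie in $\mathcal P$ when $M$ is large.

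We have $|q_j-q_0|\le C\eta h^\beta$ on a strip of width $h$, and $q_j=q_0$ elsewhere. On $\{D=1\}$ the observed density is $\pi_1(x)-\int q_j(x,y)\,dy$, which differs from that of model $0$ by at most $C\eta h^{\beta+1}$. The chi-square divergence of one observation is therefore at most $C\eta^2h^{2\beta+1}$. So the Kullback--Leibler divergence of the sample from model $0$ is at most $C\eta^2\log n$. For small $\eta$ this is at most $(\log N)/10$.

By (\ref{eq:cf}), the counterfactual distribution in model $j$ is
\[
F_0^{(j)}(y)=\Phi(y)+2\{\Phi(\varphi_jy)-\Phi(y)\}+O(h^{\beta+1}).
\]
At the midpoint of cell $j$, it differs from every $F_0^{(l)}$, $l\ne j$, by at least $\eta h^\beta/C$. All these distributions have densities at most $M$, and $F_1$ is common to the models. Hence the QTT functions are pairwise at least $\eta h^\beta/(CM)$ apart in the supremum norm.

Theorem 2.5 of Tsybakov (2009) concerns $N+1$ parameters that are pairwise $2s$ apart, with average divergence from the first at most $a\log N$, where $0<a<1/8$. It states that every estimator errs by at least $s$, under one of them, with probability at least
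\[
\frac{\sqrt N}{1+\sqrt N}\Big(1-2a-\sqrt{2a/\log N}\Big).
\]
Taking $a=1/10$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:fredholm}
Under A1--A3, A6 and A7(b), $\mathcal I$ is boundedly invertible on the bounded Borel functions on $[0,1]$. The function $\mathcal I^{-1}f$ is continuous whenever $f$ is.
\end{lemma}

\begin{proof}
Let $k^\circ(x,z):=k(x,z)-\int k(u,z)\,du$. Replacing $k$ by $k^\circ$ changes neither $A$ nor $\mathcal I$. With $\mu(x):=\int k^\circ(x,u)\xi(u)\,du$, direct computation gives
\[
2(\mathcal I\xi)(z)=\xi(z)\int k^\circ(x,z)^2dx-\int k^\circ(x,z)k^\circ(z,x)\xi(x)\,dx-\int k^\circ(x,z)\mu(x)\,dx .
\]
The coefficient of $\xi(z)$ is continuous. It is positive because $k(1,z)-k(0,z)=\Gamma_2'(Tz)>0$. The other two terms are integral operators with continuous kernels, so they are compact and have continuous values. Thus $\xi$ is continuous whenever $\mathcal I\xi$ is.

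By the Fredholm alternative, it remains to prove injectivity. If $\mathcal I\xi=0$, then $\xi$ is continuous. Since $\Pi$ is an orthogonal projection, $\iint(A\xi)^2=\int\xi\,\mathcal I\xi=0$. So $A\xi=0$, and A7(b) gives $\xi=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:att}}]
Consider the estimates from one half, and let $\xi:=\hat T-T$. Lemma \ref{lem:dens} and the proof of Theorem \ref{thm:rate}(a) give
\[
\|\xi\|=O_p(h^\beta),\qquad\|\hat\ell-\ell\|=O_p(h^{\beta-1/2}),\qquad\|\hat k-k\|=O_p(h^{\beta-3/2}).
\]
The argument of Lemma \ref{lem:dens} in one dimension gives $\|\hat f-f\|=O_p(h^\beta)$.

The operators $A$ and $\mathcal I$ depend continuously on $k$ in operator norm. By Lemma \ref{lem:fredholm}, $\hat{\mathcal I}$ is invertible with probability tending to one, and $\|\hat\Omega-\Omega\|=o_p(1)$. By construction, $\hat\Omega$ lies in the range of $\Pi$ and
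\begin{equation}\label{eq:riesz}
\int\hat k(x,z)\hat\Omega(x,z)\,dx=\hat f(z).
\end{equation}
The set $\mathcal S$ is compact in $C^1$, so $\|\hat T'-T'\|=o_p(1)$. Since $\Omega$ is continuous, $\|\hat W-W\|=o_p(1)$.

By Lemma \ref{lem:equiv}(b), any $G$ in the range of $\Pi$ satisfies
\begin{equation}\label{eq:orth}
\iint G(x,z)\ell(x,Tz)\,dx\,dz=\frac12\iint G(x,z)\{e(x)-e(z)\}\,dx\,dz=0 .
\end{equation}
In particular $\iint W\ell=0$. Also $\iint W=\iint\hat W=0$. Let
\[
\theta_i:=T(Y_{i1})-(1-D_i)(W/q)(Y_{i1},Y_{i2}).
\]
Then $E\theta_i=\int Tf$, and $\hat\theta_i-\theta_i=o_p(1)$ uniformly in the value of observation $i$.

Let $E_*$ denote expectation given the half used for estimation. Using $e^{\ell-\hat\ell}=1+\ell-\hat\ell+O(\|\hat\ell-\ell\|^2)$ and $\iint\hat W=0$,
\[
E_*\hat\theta_i=\int\hat Tf-\iint\hat We^{\ell-\hat\ell}-\iint\hat W\hat\ell
=\int\hat Tf-\iint\hat W\ell+O_p(h^{2\beta-1}).
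\]
Change variables, expand $\ell$ in its second argument, and apply (\ref{eq:orth}) and then (\ref{eq:riesz}):
\begin{align*}
\iint\hat W\ell&=\iint\hat\Omega(x,z)\ell(x,\hat Tz)\,dx\,dz\\
&=\iint\hat\Omega(x,z)k(x,z)\xi(z)\,dx\,dz+O_p(h^{2\beta})
=\int\xi f+O_p(h^{2\beta-3/2}).
\end{align*}
Hence $E_*(\hat\theta_i-\theta_i)=O_p(h^{2\beta-3/2})$. This is $o_p(n^{-1/2})$, because $\sqrt n\,h^{2\beta-3/2}\asymp h^{\beta-2}\sqrt{\log n}$ and $\beta>2$.

Chebyshev's inequality, applied conditionally in each half, now gives $n^{-1/2}\sum_i(\hat\theta_i-\theta_i)=o_p(1)$. Therefore
\[
\sqrt n\big(\widehat{\ATT}-\ATT\big)=\frac1{\bar D\sqrt n}\sum_{i=1}^n\big(Y_{i2}-\theta_i-D_i\cdot\ATT\big)+o_p(1).
\]
The summands are i.i.d., bounded and have mean zero, so the central limit theorem gives the first claim. The second follows from $\max_i|\hat\theta_i-\theta_i|=o_p(1)$ and the law of large numbers.
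\end{proof}

\end{document}
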